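# A monotonicity principle beyond finitely supported measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck and Griessler proved that, under a domination assumption, every optimizer of a generalized moment problem is concentrated on a set on which no finitely supported measure has a cheaper finitely supported competitor. We remove the domination assumption, the restriction to finite supports, and the need for an exact optimizer. Every optimizer is exhausted by compact sets such that all test measures whose tails are at most a multiple of the optimizer's tails are themselves optimal. For a non-optimal measure this holds with an error term whose total size is the optimality gap. In multi-marginal and martingale transport the resulting condition characterizes optimality, whereas finite monotonicity does not. The cost is only assumed to be Borel, and no duality is assumed.

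## 1. Introduction

### 1.1 Setting

Let $E$ be a Polish space. Let $\mathcal M$ be the Polish space of finite nonnegative Borel measures on $E$, with the weak topology, and write $\alpha(f)=\int f\,d\alpha$. Fix a Borel cost $c:E\to(-\infty,\infty]$ and a family $\mathcal F$ of real Borel functions on $E$.

Let $\Pi_{\mathcal F}$ be the set of probability measures $\gamma$ that integrate every $f\in\mathcal F$ and satisfy $\gamma(f)\le0$. Equality constraints are the case $\mathcal F=-\mathcal F$. With the convention $\infty-\infty=\infty$, we assume throughout that
$$\operatorname{val}=\inf_{\gamma\in\Pi_{\mathcal F}}\gamma(c)$$
is finite. We put $\operatorname{gap}(\gamma)=\gamma(c)-\operatorname{val}$.

Suppose $\alpha,\beta\in\mathcal M$ integrate every member of $\mathcal F$. We call $\beta$ a *competitor* of $\alpha$ if $\beta(E)=\alpha(E)$ and $\beta(f)\le\alpha(f)$ for all $f\in\mathcal F$. A set is *finitely minimal* if no finitely supported measure on it has a cheaper finitely supported competitor.

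### 1.2 Previous results

**Theorem (Beiglböck–Griessler [BG, Theorem 1.4]).** *Consider equality constraints, and assume:*

- **(A1)** *there is $g:E\to[0,\infty)$ such that each $|f|$, $f\in\mathcal F$, is bounded by a multiple of $g$;*
- **(A2)** *$\mathcal F$ is countable or consists of continuous functions.*

*Then every optimizer is concentrated on a finitely minimal set.*

Zaev [Z] independently proved a version for transport with linear constraints. Later variants treat nonlinear costs [BBC], weak transport [BBP, ELN] and supermartingale constraints [DGN]. All of them test finitely many points at a time.

It is elementary that a measure bounded by a multiple of an optimizer is again optimal. Beyond this, statements about test measures of infinite support have, to my knowledge, been obtained only in special problems with a duality theory. Examples are multi-marginal transport, through Kellerer's dual attainment theorem [Kel], and one-step martingale transport on the line [BNT, Corollary 7.8].

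Finite minimality is sufficient for optimality in multi-marginal transport [Gr] and in one-step martingale transport on the line [BJMP], under continuity and growth assumptions. It is not sufficient in general [BG]. Petrache [P] gave a three-marginal counterexample with a cost taking the value $+\infty$. Beiglböck, Hasenbichler and Pammer [BHP] showed that martingale cyclical monotonicity is not sufficient in dimension $d\ge2$.

### 1.3 New results

Our standing hypothesis is weaker than (A2):

**(H)** All but countably many members of $\mathcal F$ are continuous.

A *test class* $\mathcal A$ is either of the following.

- $\mathcal A_{\rm cpt}$ consists of all compactly supported measures that integrate $c$ and every $f\in\mathcal F$. This class needs no domination assumption.
- $\mathcal A_{\mathcal G}$ consists of all measures that integrate $c$ and every $g\in\mathcal G$. Here $\mathcal G$ is any countable family of nonnegative real Borel functions such that each $|f|$, $f\in\mathcal F$, is bounded by a multiple of some member of $\mathcal G$.

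For $\alpha\in\mathcal A$, define its *defect*
$$\Delta(\alpha)=\sup\{\alpha(c)-\beta(c):\ \beta\in\mathcal A\text{ is a competitor of }\alpha\}\in[0,\infty].$$

An *exhaustion* of a probability measure $\gamma$ is an increasing sequence of compact sets $K_j$ with $\gamma(K_j)\to1$. It defines the *tail ratio*
$$\tau(\alpha)=\limsup_{j\to\infty}\frac{\alpha(E\setminus K_j)}{\gamma(E\setminus K_j)},$$
where $0/0=0$ and $a/0=\infty$ for $a>0$. We have $\tau(\gamma)\le1$. Every measure concentrated on some $K_j$ has tail ratio $0$, even if it is singular to $\gamma$.

**Theorem 1.** *Assume (H), let $\mathcal A$ be a test class, and let $\gamma\in\Pi_{\mathcal F}$ have finite cost. There are an exhaustion of $\gamma$, a Borel function $D:E\to[0,\infty)$ and a number $b\ge0$ such that*
$$\gamma(D)+b=\operatorname{gap}(\gamma)$$
*and*
$$\Delta(\alpha)\le\alpha(D)+b\,\tau(\alpha)\qquad\text{for all }\alpha\in\mathcal A\text{ with }\tau(\alpha)<\infty. \tag{1}$$
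*If $\gamma$ is optimal, one can take $D\equiv0$ and $b=0$.*

**Corollary 2.** *Under the same hypotheses the following hold.*

*(a) If $\gamma$ is optimal, it is* compactly monotone: *it has an exhaustion such that every $\alpha\in\mathcal M$ concentrated on some $K_j$ belongs to $\mathcal A$ and has $\Delta(\alpha)=0$.*

*(b) The Beiglböck–Griessler theorem holds without (A1), with (A2) weakened to (H), and with inequality constraints allowed.*

*(c) For each $t>0$ there is a Borel set $\Gamma_t$ with $\gamma(\Gamma_t)\ge1-\operatorname{gap}(\gamma)/t$ such that*
$$\alpha(c)\le\beta(c)+t\,\alpha(E)$$
*for every finitely supported $\alpha$ on $\Gamma_t$ and every finitely supported competitor $\beta$.*

Condition (A1) fails, for example, for martingale constraints on $\mathbb R^{\mathbb N}$, since no finite $g$ satisfies $|x_{n+1}-x_n|\le a_ng(x)$ for all $n$ and $x$.

**Corollary 3.** *Assume (H) and $\mathcal F=-\mathcal F$. Suppose that the test class $\mathcal A$ contains all feasible measures of finite cost. Then such a measure $\gamma$ is optimal if and only if it has an exhaustion for which*
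$$\alpha\in\mathcal A,\quad\tau(\alpha)<\infty\quad\Longrightarrow\quad\Delta(\alpha)=0.$$
*Moreover, (1) cannot hold with $\gamma(D)+b<\operatorname{gap}(\gamma)$.*

The substance of this equivalence is the "only if" direction. A suitable test class exists in each of the following cases:

- $\mathcal F$ is countable, with $\mathcal G=\{|f|:f\in\mathcal F\}$;
- $\mathcal F\subset C_b(E)$, with $\mathcal G=\{1\}$;
- martingale transport in any dimension and with finitely many periods, with $\mathcal G=\{1+|x|\}$.

Section 5 contains three examples. The first shows that compact monotonicity is strictly stronger than finite minimality, already for three marginals and a bounded cost. It also answers an open problem in [P, §2.2]. The second shows that the tail condition cannot be replaced by concentration on a set of full measure. The third shows that continuity in (H) cannot be relaxed to semicontinuity.

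### 1.4 Method

As in [BG], we combine many improvements into one perturbation of $\gamma$. The proof in [BG] finds this combination through Kellerer's theorem on finite products, which limits it to finite supports. We replace that tool by a packing theorem for analytic families of arbitrary measures (Theorem 7).

The use of capacities on spaces of measures goes back to Mokobodzki; see [KL, Chapter IX]. Theorem 7 is related to the duality between $p$-modulus and plans, proved by Ambrosio, Di Marino and Savaré [ADS] for $p>1$. We need the endpoint $p=1$. There the duality holds for compact families, but neither the $1$-modulus nor Martio's $AM$-modulus is a Choquet capacity [HKMM].

The obstruction is the concentration of bounded sequences in $L^1$. In the spirit of the Kadec–Pełczyński splitting, we separate the concentrating part. We then record it in a tail functional, which restores continuity along increasing unions.

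We use three standard results.

- **Parametrization** [Kec, Theorem 13.7]. A nonempty Borel subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$.
- **Convex combinations** [DS, Lemma A1.1]. Given nonnegative real measurable functions $h_n$ on a probability space, there are $H_n\in\operatorname{conv}\{h_m:m\ge n\}$ that converge almost everywhere in $[0,\infty]$.
- **Minimax** [S]. Let $P$ and $C$ be nonempty convex subsets of topological vector spaces, with $P$ compact. If $\Phi:P\times C\to\mathbb R$ is affine and continuous in each variable, then $\sup_C\min_P\Phi=\min_P\sup_C\Phi$.

## 2. Tail functionals

In Sections 2 and 3, $\gamma$ is any fixed Borel probability measure on $E$.

A *block* $B$ is a nonempty finite set of pairs $(A,a)$, where $A$ is Borel, $a>0$, $\gamma(A)\le a$, and the sets $A$ are totally ordered by inclusion. We call the numbers $a$ its *weights* and put
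$$|B|=\max_{(A,a)\in B}a,\qquad B(\alpha)=\max_{(A,a)\in B}\frac{\alpha(A)}a.$$
A *tail functional* is a map $T:\mathcal M\to[0,\infty]$ of the form
$$T(\alpha)=\liminf_n B_n(\alpha),$$
where the $B_n$ are blocks with $|B_n|\to0$. The blocks $\{(\emptyset,1/n)\}$ give $T\equiv0$.

**Lemma 4.** *For tail functionals $T_1,T_2,\dots$ there is a tail functional $T=\liminf_n C_n$ with $T\ge T_k$ for all $k$. It can be chosen so that every set occurring in $C_n$ contains every set occurring in $C_{n+1}$.*

*Proof.* Let $k(1),k(2),\dots$ be the sequence $1;\ 1,2;\ 1,2,3;\dots$, and let $I_n$ be the set of positions in its $n$-th group.

Recursively choose a block $B_i$, of index at least $i$ in the defining sequence of $T_{k(i)}$, such that $|B_i|\le2^{-i}$ and $|B_i|\le2^{-i}a$ for every weight $a$ of $B_1,\dots,B_{i-1}$.

Let $V_i$ be the union of all sets occurring in the blocks $B_l$ with $l>i$. The sets within each block are nested. Hence, for every weight $a$ of $B_i$,
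$$\gamma(V_i)\le\sum_{l>i}|B_l|\le2^{-i}a.$$
Therefore
$$B_i'=\{(A\cup V_i,(1+2^{-i})a):(A,a)\in B_i\}$$
is a block, and $B_i'(\alpha)\ge B_i(\alpha)/(1+2^{-i})$. Every set of $B_i'$ contains every set of $B_l'$ for $l>i$.

Thus the $C_n=\bigcup_{i\in I_n}B_i'$ are blocks with the required nesting, and $|C_n|\to0$. For $n\ge k$, the group $I_n$ contains an index $i\ge n$ with $k(i)=k$. This gives $\liminf_nC_n\ge T_k$. ∎

A *certificate* is a quadruple $p=(D,b,W,T)$. Here $D:E\to[0,\infty)$ and $W:E\to[0,\infty]$ are $\gamma$-integrable Borel functions, $b\ge0$, and $T$ is a tail functional. Its *price* is $\|p\|=\gamma(D)+b$. Its value at $\alpha\in\mathcal M$ is
$$p(\alpha)=\begin{cases}\alpha(D)+bT(\alpha)&\text{if }\alpha(W)+T(\alpha)<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

The next lemma is the key step.

**Lemma 5.** *Let $p_n$ be certificates with $\limsup_n\|p_n\|\le r<\infty$. There is a certificate $p$ with $\|p\|\le r$ and*
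$$p(\alpha)\ge\liminf_np_n(\alpha)\qquad\text{for every }\alpha\in\mathcal M.$$

*Proof.* Write $p_n=(D_n,b_n,W_n,T_n)$. Passing to a subsequence can only increase the lower limit. So we may assume that $\gamma(D_n)\to d$ and $b_n\to b'$, with $d+b'\le r$.

*Truncation.* Choose $k_n>0$ with $\gamma((D_n-k_n)^+)\le2^{-n}$. The function
$$W=\sum_n\Big((D_n-k_n)^++\frac{2^{-n}W_n}{1+\gamma(W_n)}\Big)$$
is $\gamma$-integrable.

Choose $H_n\in\operatorname{conv}\{D_m\wedge k_m:m\ge n\}$ converging $\gamma$-almost everywhere. Each $H_n$ is bounded, and $\gamma(H_n)\to d$. By Fatou's lemma, the limit has a Borel version $D:E\to[0,\infty)$ with $\gamma(D)\le d$. By dominated convergence,
$$\gamma((H_n-D)^+)=\gamma(H_n)-\gamma(H_n\wedge D)\longrightarrow b'':=d-\gamma(D).$$

*The concentrating part.* Since $H_n\to D$ in measure, there are positive numbers $\varepsilon_n\to0$ with $\gamma(\{H_n-D>\varepsilon_n\})\le\varepsilon_n$. Choose integers $N_n\ge1$ with $H_n\le N_n\varepsilon_n$. For $1\le k\le N_n$, set
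$$A_{n,k}=\{H_n-D>k\varepsilon_n\},\qquad a_{n,k}=\gamma(A_{n,k})+\frac1{nN_n}.$$
These pairs form a block $B_n$ with $|B_n|\le\varepsilon_n+1/n$. So $T_0=\liminf_nB_n$ is a tail functional.

The function $S_n=\varepsilon_n\sum_k\mathbf 1_{A_{n,k}}$ satisfies
$$S_n\le(H_n-D)^+\le S_n+\varepsilon_n$$
everywhere. Put $\sigma_n=\varepsilon_n\sum_ka_{n,k}=\gamma(S_n)+\varepsilon_n/n$. Then $\sigma_n\to b''$, and for every $\alpha\in\mathcal M$,
$$\alpha(H_n)\le\alpha(D)+\varepsilon_n\alpha(E)+\sigma_nB_n(\alpha). \tag{2}$$

*Conclusion.* By Lemma 4, choose a tail functional $T$ dominating $T_0,T_1,T_2,\dots$. Let $p=(D,b'+b'',W,T)$. Its price is $d+b'\le r$.

Suppose $p(\alpha)<\infty$; otherwise there is nothing to prove. Then $\alpha(W_n)+T_n(\alpha)<\infty$ for all $n$, and $\alpha((D_n-k_n)^+)\to0$. Using (2) in the third line,
$$\begin{aligned}\liminf_np_n(\alpha)&\le\liminf_n\alpha(D_n\wedge k_n)+b'T(\alpha)\\&\le\liminf_n\alpha(H_n)+b'T(\alpha)\\&\le\alpha(D)+b''T_0(\alpha)+b'T(\alpha)\ \le\ p(\alpha).\qquad∎\end{aligned}$$

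We now replace the auxiliary data $W$ and $T$ by a single exhaustion.

**Lemma 6.** *Let $T$ be a tail functional and let $W:E\to[0,\infty]$ be Borel and $\gamma$-integrable. There is an exhaustion of $\gamma$ such that $T\le\tau$, and such that $\tau(\alpha)<\infty$ implies $\alpha(W)<\infty$.*

*Proof.* Apply Lemma 4 with all $T_k=T$, and list the pairs of $C_1,C_2,\dots$ in order. We obtain pairs $(A_j,a_j)$ with $A_j$ decreasing, $\gamma(A_j)\le a_j$, $0<a_j\to0$, and
$$T(\alpha)\le\limsup_j\frac{\alpha(A_j)}{a_j}.$$

Let $E_k=\{W>k\}$ for $k\ge0$. Since $\sum_k\gamma(E_k)<\infty$, there are $v_k>0$ with $\sum_kv_k<\infty$ and $\gamma(E_k)/v_k\to0$. For $s>0$, define
$$U(s)=\bigcup_{a_j\le s}A_j\ \cup\bigcup_{v_k\le s}E_k.$$
Each of the two unions equals its member of least index, and that index tends to infinity as $s\to0$. Hence $\gamma(U(s))\le(1+o(1))s$ as $s\to0$.

List the distinct values among the $a_j$ and $v_k$ as $s_1>s_2>\cdots$, so that $s_i\to0$. By inner regularity, choose compact sets $L_i\subset E\setminus U(s_i)$ with $\gamma(E\setminus L_i)\le(1+o(1))s_i$. The sets $K_i=L_1\cup\dots\cup L_i$ form an exhaustion, and $K_i\cap U(s_i)=\emptyset$. Therefore
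$$\tau(\alpha)\ge\limsup_i\frac{\alpha(U(s_i))}{s_i}\ge\max\Big\{\limsup_j\frac{\alpha(A_j)}{a_j},\ \limsup_k\frac{\alpha(E_k)}{v_k}\Big\}.$$
So $T\le\tau$. If $\tau(\alpha)<\infty$, then $\alpha(W)\le\sum_k\alpha(E_k)<\infty$. ∎

## 3. A packing theorem

**Theorem 7.** *Let $z\mapsto\alpha_z$ be a continuous map from $Z=\mathbb N^{\mathbb N}$ to $\mathcal M$, and let $0\le r<\infty$. Suppose that every compactly supported finite measure $\eta$ on $Z$ with*
$$\int\alpha_z\,\eta(dz)\le\gamma$$
*has mass at most $r$. Then there are an exhaustion of $\gamma$, a Borel function $D:E\to[0,\infty)$ and $b\ge0$ such that $\gamma(D)+b=r$ and*
$$\alpha_z(D)+b\,\tau(\alpha_z)\ge1\qquad\text{whenever }\tau(\alpha_z)<\infty.$$
*If $r=0$, one can take $D\equiv0$, so that $\tau(\alpha_z)=\infty$ for all $z$.*

*Proof.* For $Y\subset Z$, define
$$\kappa(Y)=\inf\{\|p\|:\ p\text{ is a certificate with }p(\alpha_z)\ge1\text{ for all }z\in Y\},$$
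with $\inf\emptyset=\infty$. This set function is monotone.

*Step 1: increasing unions.* Suppose $Y_n\uparrow Y$ and $\sup_n\kappa(Y_n)<\infty$. Apply Lemma 5 to certificates for $Y_n$ of price at most $\kappa(Y_n)+1/n$. This gives a certificate for $Y$ of price at most $\sup_n\kappa(Y_n)$. Hence $\kappa(Y)=\sup_n\kappa(Y_n)$ for every increasing union. Taking $Y_n=Y$ shows that the infimum defining $\kappa(Y)$ is attained when it is finite.

*Step 2: compact sets.* Let $L\subset Z$ be nonempty and compact, and let $s>r$. We claim that $L$ has an open neighbourhood $O$ with $\kappa(O)\le s$.

Let $C=\{D\in C_b(E):D\ge0,\ \gamma(D)\le s\}$, and let $\mathcal P(L)$ be the set of probability measures on $L$. The minimax theorem gives
$$\sup_{D\in C}\min_{z\in L}\alpha_z(D)=\min_{\eta\in\mathcal P(L)}\sup_{D\in C}\int\alpha_z(D)\,\eta(dz).$$
Suppose this value is at most $1$. Take a minimizing $\eta$ and set $\omega=\int\alpha_z\,\eta(dz)$. For $0\le h\in C_b(E)$ and $\varepsilon>0$, the function $sh/(\gamma(h)+\varepsilon)$ belongs to $C$, so $s\,\omega(h)\le\gamma(h)+\varepsilon$. Thus $s\omega\le\gamma$. This contradicts the hypothesis, because $s\eta$ has mass $s>r$.

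So some $D\in C$ satisfies $\alpha_z(D)>1$ on $L$. The set $O=\{z:\alpha_z(D)>1\}$ is open, and the certificate $(D,0,0,0)$ shows that $\kappa(O)\le s$.

*Step 3: Choquet's argument.* Suppose $\kappa(Z)>s>r$. By Step 1 we can choose $m_1,m_2,\dots$ recursively so that all the sets
$$Y_n=\{z:z_i\le m_i\text{ for }i\le n\}$$
satisfy $\kappa(Y_n)>s$. The set $L=\bigcap_nY_n$ is nonempty and compact. By diagonal extraction, every sequence $z^n\in Y_n$ has a subsequence converging to a point of $L$. So every open neighbourhood of $L$ contains some $Y_n$. This contradicts Step 2. Hence $\kappa(Z)\le r$.

*Step 4.* By Step 1 there is a certificate $p=(D,b,W,T)$ with $\|p\|\le r$ and $p(\alpha_z)\ge1$ for all $z$. Increase $b$ so that $\|p\|=r$. If $r=0$, then $D=0$ almost everywhere. In that case replace $(D,W)$ by $(0,W+\infty\cdot\mathbf 1_{\{D>0\}})$, which does not decrease $p$.

Take the exhaustion given by Lemma 6. If $\tau(\alpha_z)<\infty$, then $\alpha_z(W)+T(\alpha_z)<\infty$, and so
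$$1\le p(\alpha_z)\le\alpha_z(D)+b\,\tau(\alpha_z).\qquad∎$$

## 4. Proofs of the main results

Write $\mathcal F=\mathcal F_0\cup\mathcal F_1$, where $\mathcal F_0$ consists of continuous functions and $\mathcal F_1$ is countable. When $\mathcal A=\mathcal A_{\rm cpt}$, set $\mathcal G=\{|f|:f\in\mathcal F_1\}$. For either test class, let $\mathcal G'=\mathcal G\cup\{|c|\}$.

**Lemma 8.** *There is a countable $\mathcal F^*\subset\mathcal F$ with the following property. If $\alpha,\beta\in\mathcal A$ and $\beta(f)\le\alpha(f)$ for all $f\in\mathcal F^*$, then the same holds for all $f\in\mathcal F$.*

*Proof.* Let $\mathcal H$ be any family of continuous functions, and fix a countable base of $E$. Consider the finite lists $(U_i,J_i)$ of basic open sets and rational open intervals. For each list, pick one $h\in\mathcal H$ with $h(U_i)\subset J_i$ for all $i$, if there is one. Call the resulting countable family $\mathcal H^*$.

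Given $f\in\mathcal H$, a compact set $K$ and $\varepsilon>0$, cover $K$ by finitely many $U_i$ that $f$ maps into intervals $J_i$ of length less than $\varepsilon$. Then some $h\in\mathcal H^*$ has $|f-h|<\varepsilon$ on $K$.

For $\mathcal A_{\rm cpt}$ it therefore suffices to take $\mathcal F^*=\mathcal F_1\cup\mathcal F_0^*$.

For $\mathcal A_{\mathcal G}$, let $\mathcal H_{g,m}=\{f\in\mathcal F_0:|f|\le mg\}$ and take $\mathcal F^*=\mathcal F_1\cup\bigcup_{g\in\mathcal G,\,m\in\mathbb N}\mathcal H_{g,m}^*$. For $f,h\in\mathcal H_{g,m}$,
$$(\alpha+\beta)(|f-h|)\le(\alpha+\beta)(E)\sup_K|f-h|+2m\int_{E\setminus K}g\,d(\alpha+\beta).$$
The right side becomes arbitrarily small if we first choose $K$ and then $h\in\mathcal H_{g,m}^*$. ∎

**Proof of Theorem 1.** Let $\mathcal K(E)$ be the Polish space of compact subsets of $E$. Let $\Omega$ be the set of all
$$(\alpha,\beta,u,K)\in\mathcal M^2\times\mathbb R^{\mathcal G'}\times\mathcal K(E)$$
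that satisfy the following conditions:

1. $u_g=(\alpha+\beta)(g)$ for every $g\in\mathcal G'$;
2. $(\alpha+\beta)(E\setminus K)=0$, imposed only if $\mathcal A=\mathcal A_{\rm cpt}$;
3. $\alpha(E)=\beta(E)$, and $\beta(f)\le\alpha(f)$ for every $f\in\mathcal F^*$;
4. $\alpha(c)-\beta(c)=1$.

The map $\alpha\mapsto\alpha(h)$ is Borel for every Borel $h\ge0$, and condition 2 is closed. Hence $\Omega$ is Borel. By Lemma 8, the pairs $(\alpha,\beta)$ occurring in $\Omega$ are exactly the pairs in $\mathcal A^2$ for which $\beta$ is a competitor of $\alpha$ and is cheaper by $1$.

If $\Omega$ is empty, then $\Delta\equiv0$ by scaling, and the theorem is trivial. Otherwise, let $z\mapsto(\alpha_z,\beta_z,u_z,K_z)$ be a continuous surjection from $Z$ onto $\Omega$. We check the hypothesis of Theorem 7 with $r=\operatorname{gap}(\gamma)$.

Let $\eta$ be a finite measure on a compact set $L\subset Z$. Put
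$$\omega=\int\alpha_z\,\eta(dz),\qquad\omega'=\int\beta_z\,\eta(dz),$$
and suppose $\omega\le\gamma$. Each coordinate of $u_z$ is bounded on $L$, so $\omega+\omega'$ integrates every member of $\mathcal G'$. If $\mathcal A=\mathcal A_{\rm cpt}$, then $\omega+\omega'$ is also concentrated on the compact set $\bigcup_{z\in L}K_z$. In either case, $\omega$ and $\omega'$ integrate $c$ and every $f\in\mathcal F$. Fubini's theorem gives
$$\omega'(E)=\omega(E),\qquad\omega'(f)\le\omega(f)\quad(f\in\mathcal F),\qquad\omega(c)-\omega'(c)=\eta(L).$$
Hence $\gamma-\omega+\omega'$ belongs to $\Pi_{\mathcal F}$ and has cost $\gamma(c)-\eta(L)$. It follows that $\eta(L)\le\operatorname{gap}(\gamma)$.

Take the exhaustion, $D$ and $b$ from Theorem 7. Let $\alpha\in\mathcal A$ have $\tau(\alpha)<\infty$, and let $\beta\in\mathcal A$ be a competitor with $t=\alpha(c)-\beta(c)>0$. Then $\alpha/t=\alpha_z$ for some $z$. Since $\tau$ is positively homogeneous, we get $t\le\alpha(D)+b\tau(\alpha)$. This proves (1). The last assertion is the case $r=0$ of Theorem 7. ∎

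**Proof of Corollary 2.** The countably many functions in $\mathcal G'$ are finite $\gamma$-almost everywhere. By inner regularity, there is an exhaustion $(L_j)$ such that each of them is bounded on each $L_j$.

Let $(K_j)$, $D$ and $b$ be as in Theorem 1, and put $K_j'=K_j\cap L_j$. Every measure $\alpha$ on $K_j'$ belongs to $\mathcal A$ and has tail ratio $0$ with respect to $(K_j)$. So $\Delta(\alpha)\le\alpha(D)$. This proves (a).

Now take $\mathcal A=\mathcal A_{\rm cpt}$ and $\Gamma=\bigcup_jK_j'$. Every finite subset of $\Gamma$ lies in some $K_j'$. A finitely supported competitor either has cost $+\infty$ or belongs to $\mathcal A_{\rm cpt}$. This proves (b). For (c), take $\Gamma_t=\Gamma\cap\{D\le t\}$ and use Markov's inequality. ∎

**Proof of Corollary 3.** Necessity is part of Theorem 1. Under the present hypotheses, the competitors of $\gamma$ in $\mathcal A$ are exactly the feasible measures of finite cost. Hence $\Delta(\gamma)=\operatorname{gap}(\gamma)$. Since $\tau(\gamma)\le1$, both remaining assertions follow by taking $\alpha=\gamma$. ∎

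## 5. Strictness and sharpness

### 5.1 Compact monotonicity is strictly stronger than finite minimality

In multi-marginal transport, the competitors of a measure are the measures with the same marginals. Finite minimality is then $c$-cyclical monotonicity.

**Proposition 9.** *In $N$-marginal transport with a bounded Borel cost, a plan is optimal if and only if it is compactly monotone. For $N=3$, there is a lower semicontinuous cost on a compact space, with values in $\{0,1,3\}$, that admits a non-optimal $c$-cyclically monotone plan.*

The second assertion answers Petrache's question [P, §2.2] whether such a plan exists for a real-valued cost.

*Proof.* Necessity in the first assertion is Corollary 2(a). In this special case it also follows from [Kel].

For sufficiency, let $\gamma$ be compactly monotone, and let $\gamma'$ be another plan with the same marginals $\mu_i$. Put $\alpha=\gamma|_{K_j}$ and $\varepsilon=\gamma(E\setminus K_j)$. Write the marginals of $\alpha$ as $h_i\mu_i$ with $0\le h_i\le1$.

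The measure $\beta_0=(\min_ih_i(x_i))\,\gamma'$ has mass at least $1-N\varepsilon$, and its marginals are bounded by those of $\alpha$. Adding any coupling of the remaining marginals gives a competitor $\beta$ of $\alpha$ with $\|\beta-\gamma'\|_{TV}\le2N\varepsilon$. It has compact support because its marginals do. Since $\alpha(c)\le\beta(c)$,
$$\gamma(c)\le\gamma'(c)+(2N+1)\varepsilon\|c\|_\infty.$$
Letting $j\to\infty$ shows that $\gamma$ is optimal.

For the example we use the mechanism of the Hausdorff–Banach–Tarski paradox. Let $X=SO(3)$ with Haar probability $\lambda$, and let $R_1,R_2\in X$ freely generate a free group. Consider the disjoint compact sets
$$\Gamma=\{(x,x,x):x\in X\},\qquad\Gamma'=\{(x,R_1x,R_2x):x\in X\}.$$
Let $c=1$ on $\Gamma$, $c=0$ on $\Gamma'$, and $c=3$ elsewhere. This cost is lower semicontinuous. Each of the two sets carries a plan with all three marginals equal to $\lambda$. These plans have costs $1$ and $0$, so the plan on $\Gamma$ is not optimal.

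Form a graph with vertex set $\Gamma\cup\Gamma'$. For $i\in\{1,2,3\}$ and $x\in X$, the edge $(i,x)$ joins the point of $\Gamma$ and the point of $\Gamma'$ whose $i$-th coordinate is $x$. The graph is $3$-regular. Contracting the edges $(1,x)$, which form a matching, gives a disjoint union of Cayley graphs of the free group. So the graph is a forest.

Using the axiom of choice, select a root in each tree. Give each edge at a root $o$ the label $c(o)/3$. If the edge from a vertex $v$ to its parent has label $t$, give the other two edges at $v$ the label $(c(v)-t)/2$. By induction all labels lie in $[-1,1]$. The three labels at each vertex $v$ sum to $c(v)$.

Let $\varphi_i(x)$ be the label of $(i,x)$. Then
$$\varphi_1(x_1)+\varphi_2(x_2)+\varphi_3(x_3)\le c(x_1,x_2,x_3)$$
on $X^3$, with equality on $\Gamma$. Summing this against finitely supported measures requires no measurability, and shows that $\Gamma$ is finitely minimal. ∎

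### 5.2 The tail condition is needed

In one-step martingale transport, competitors have the same two marginals and the same conditional barycenters given the first coordinate. This relation does not depend on the prescribed marginals. That monotonicity can fail to be sufficient in the plane is known from [BHP]. The following example, a chain in the spirit of [P], isolates the role of tails.

**Proposition 10.** *Consider martingale transport in $\mathbb R^2$ with cost $c(x,y)=x^{(1)}|y|^2$, where $x^{(1)}$ is the first coordinate of $x$. There are compactly supported martingale laws $\gamma$ and $\tilde\gamma$ with the same null sets such that:*

- *$\tilde\gamma$ is optimal for its marginals;*
- *$\gamma$ is compactly monotone but is not optimal for its marginals.*

Every set of full $\tilde\gamma$-measure thus carries an improvable measure. Hence "$\tau(\alpha)<\infty$" in Theorem 1 cannot be replaced by concentration on a set of full measure. The measure $\gamma$ shows that, in Corollary 3, it cannot be replaced by concentration on some $K_j$ either.

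*Proof.* Let $(t_n)_{n\in\mathbb Z}$ be bounded and strictly increasing, and let $q_n>0$ satisfy $\sum_nq_n=1/3$. Define points
$$p_n=(t_n,(-1)^n),\qquad m_n=\frac{q_np_n+q_{n+1}p_{n+1}}{q_n+q_{n+1}},$$
and measures
$$\begin{aligned}\rho_n&=q_{n-1}\delta_{p_{n-1}}+(q_n+q_{n+1})\delta_{m_n},\\ w_n&=q_n\delta_{p_n}+q_{n+1}\delta_{p_{n+1}}-(q_n+q_{n+1})\delta_{m_n}.\end{aligned}$$
The signed measure $w_n$ annihilates affine functions, and $w_n(|y|^2)>0$. Let $x_n$ be the barycenter of $\rho_n$. Then $x_n^{(1)}<m_n^{(1)}<x_{n+1}^{(1)}$.

Set $\gamma=\sum_n\delta_{x_n}\otimes\rho_n$. Since
$$\rho_n+w_n-w_{n-1}=q_{n+1}\delta_{p_{n+1}}+(q_{n-1}+q_n)\delta_{m_{n-1}}\ge0,$$
the measure $\gamma'=\sum_n\delta_{x_n}\otimes(\rho_n+w_n-w_{n-1})$ is a martingale law with the same marginals as $\gamma$. Summation by parts gives
$$\gamma'(c)-\gamma(c)=-\sum_n\big(x_{n+1}^{(1)}-x_n^{(1)}\big)\,w_n(|y|^2)<0.$$
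So $\gamma$ is not optimal.

We claim that a finite measure $\alpha=\sum_n\delta_{x_n}\otimes\alpha_n\ll\gamma$ has no competitor other than itself if
$$\alpha_n(\{p_{n-1}\})/q_{n-1}\to0\qquad(n\to+\infty). \tag{3}$$

Let $\beta=\sum_n\delta_{x_n}\otimes\beta_n$ be a competitor. Let $\ell_k$ be an affine function that vanishes at $p_k$ and $p_{k+1}$ and is strictly increasing in the first coordinate. It is negative at $p_n$ for $n<k$ and positive at $p_n$ for $n>k+1$. So $\ell_k\le0$ on the support of $\rho_n$ for $n\le k$, and $\ell_k\ge0$ there for $n>k$. Hence
$$\beta_n(|\ell_k|)\ge|\beta_n(\ell_k)|=|\alpha_n(\ell_k)|=\alpha_n(|\ell_k|).$$
The sums over $n$ of the two outer terms agree, so equality holds for every $n$. It follows that $\beta_n$ is concentrated on $\{\ell_{n-1}\ge0\ge\ell_n\}$. Since the second marginals agree, $\beta_n$ is concentrated on the five points $p_{n-1},p_n,p_{n+1},m_{n-1},m_n$.

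The signed measures on these five points that annihilate affine functions are spanned by $w_{n-1}$ and $w_n$. Comparing second marginals at the points $m_n$ therefore gives numbers $s_n$ with
$$\beta_n-\alpha_n=s_nw_n-s_{n-1}w_{n-1}.$$
Nonnegativity of $\beta_n$ at $p_{n+1}$, $p_n$ and $p_{n-1}$ gives, respectively,
$$s_n\ge0,\qquad s_n\ge s_{n-1},\qquad s_{n-1}\le\alpha_n(\{p_{n-1}\})/q_{n-1}.$$
Together with (3), this forces $s\equiv0$ and proves the claim.

Finitely supported $\alpha\ll\gamma$ satisfy (3). Exhausting $\gamma$ by finite sets of its atoms shows that it is compactly monotone. Finally, let $\tilde\gamma$ be the normalization of $\sum_n2^{-|n|}\delta_{x_n}\otimes\rho_n$. It satisfies (3), so it is the only martingale law with its marginals, and hence optimal. ∎

### 5.3 Semicontinuous constraints do not suffice

**Proposition 11.** *There is a problem on a compact metric space, with continuous cost and bounded semicontinuous equality constraints, whose unique feasible measure is not concentrated on any finitely minimal set.*

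*Proof.* By a theorem of Grzegorek [Grz], there are sets $X,U\subset[0,1]$ of the same cardinality such that $X$ has positive outer Lebesgue measure and $U$ is null for every atomless finite Borel measure. Let $M$ be the graph of a bijection $u:X\to U$.

Put $E=[0,1]\times([0,1]\cup\{2\})$ and $c(x,y)=\mathbf 1_{\{y=2\}}$, and let $\lambda$ be Lebesgue measure on $[0,1]$. Let $\mathcal F$ consist of the functions $\pm(\varphi(x)-\lambda(\varphi))$ for $\varphi\in C[0,1]$, and $\pm\mathbf 1_K$ for compact $K\subset[0,1]^2\setminus M$.

Let $\rho$ be the restriction of a feasible measure to $[0,1]^2$. It is atomless, because its first marginal is at most $\lambda$. Let $Q$ be the countable set of atoms of its second marginal. Then $M\cap([0,1]\times Q)$ is countable, and $U\setminus Q$ is null for the second marginal. So $M$ is $\rho$-null. The constraints and inner regularity now give $\rho=0$. Thus $\lambda\otimes\delta_2$ is the only feasible measure.

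Every set of full measure contains a point $(x,2)$ with $x\in X$. The measure $\delta_{(x,u(x))}$ is a strictly cheaper competitor of $\delta_{(x,2)}$. ∎
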